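# Interpolation and sampling hypersurfaces in Fock spaces: the necessity problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortega-Cerdà, Schuster and Varolin proved that a uniformly flat hypersurface in $\mathbb C^n$ is interpolating for the Fock space if $D^+<1$ and sampling if $D^->1$. They left the necessity of these conditions open. We show that neither is necessary when $n\ge2$, and we prove the correct converses. A hypersurface has $D^+<1$ if and only if it is interpolating and is not a uniqueness set. It is sampling if and only if its density along analytic discs exceeds $1$. With Luecking's local quotient norms, both characterizations hold for all divisors, with no flatness assumption.

## 1. Introduction

Write $\mathcal Lu(v)=\sum u_{j\bar k}v_j\bar v_k$ for the complex Hessian, in the sense of distributions. Fix a continuous weight $\varphi$ on $\mathbb C^n$ with $mI\le\mathcal L\varphi\le MI$, where $m>0$. Put
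$$|u|_\varphi=|u|e^{-\varphi/2},\qquad \|u\|_E^2=\int_E|u|_\varphi^2\,dV,\qquad \|u\|=\|u\|_{\mathbb C^n}.$$
The Fock space $\mathcal F$ consists of the entire functions in $L^2=L^2(\mathbb C^n,e^{-\varphi})$.

Let $W$ be the divisor of an entire function $T\not\equiv0$. For unit vectors $v$, set
$$\Theta(z,r,v)=\frac{\int_{B(z,r)}\mathcal L\log|T|^2(v)}{\int_{B(z,r)}\mathcal L\varphi(v)},$$
$$D^+=\limsup_{r\to\infty}\sup_z\sup_v\Theta,\qquad D^-=\liminf_{r\to\infty}\inf_z\sup_v\Theta,\qquad D_*=\liminf_{r\to\infty}\inf_z\inf_v\Theta .$$
The first two are the densities of [OSV]. We say $W$ has *bounded density* if $D^+<\infty$. Equivalently, its area in unit balls, counted with multiplicity, is bounded. A smooth hypersurface is *uniformly flat* if it has a tubular neighbourhood of constant radius.

### Previous results

For $n=1$, a separated sequence is interpolating exactly when $D^+<1$, and sampling exactly when $D^->1$. This is due to Seip and Wallstén [S, SW] for $\varphi=|z|^2$, and to Berndtsson, Ortega-Cerdà and Seip [BO, OS] in general.

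Ortega-Cerdà, Schuster and Varolin [OSV] proved both sufficiency statements for uniformly flat hypersurfaces in $\mathbb C^n$. After recalling that the conditions are necessary in dimension one, they wrote: "It seems plausible that this is also the case in higher dimensions, but the question of necessity remains open."

Pingali and Varolin extended the interpolation theorem to certain singular hypersurfaces and asked again for a converse [PV1, Open Problem 4.10]. Later work [PV2, WZ] studies the role of flatness. The necessary density conditions in several variables that I know of concern discrete sets [Li, GHOR].

### Quotient norms

Luecking [Lu] removed the separation hypothesis from interpolation in the disc by measuring data in local quotient spaces. We apply his idea to divisors.

Fix a lattice $\Gamma$ such that the balls $B(a,\frac12)$, $a\in\Gamma$, cover $\mathbb C^n$. Put $B_a=B(a,1)$ and $\mathcal I(\Omega)=T\cdot\mathcal O(\Omega)$. Then $N_a=\mathcal I(B_a)\cap L^2(B_a)$ is closed in $L^2(B_a)$. Define
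$$d_a(u)=\min_{g\in N_a}\|u-g\|_{B_a},\qquad [u]^2=\sum_{a\in\Gamma}d_a(u)^2 .$$
The data space is $X=\{F\in\mathcal O(\mathbb C^n):[F]<\infty\}/\mathcal I(\mathbb C^n)$. The restriction map $\mathcal R:\mathcal F\to X$ is bounded, and its kernel is $J=\mathcal F\cap\mathcal I(\mathbb C^n)$. We call $W$

- *interpolating* if $\mathcal R$ is onto;
- *sampling* if $\|F\|\le C[F]$ on $\mathcal F$;
- a *uniqueness set* if $J=0$.

For uniformly flat $W$ we have $[F]^2\asymp\int_W|F|^2e^{-\varphi}$ (Lemma 4). In that case these are exactly the $L^2$ notions of [OSV].

### New results

**Theorem 1.** *For every divisor $W$ in $\mathbb C^n$, the following are equivalent.*

*(a) $D^+(W)<1$.*

*(b) $W$ is interpolating and is not a uniqueness set.*

*(c) $\mathcal R$ has closed range and nonzero kernel.*

*Thus $W$ is interpolating if and only if either $D^+(W)<1$ or $\mathcal R$ is an isomorphism.*

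An *analytic disc* is a holomorphic map $f$ from a neighbourhood of $\overline{\mathbb D}$ to $\mathbb C^n$. Let $ds$ be normalized arc length on $\partial\mathbb D$. If $f(0)\notin W$, its Nevanlinna counting function and characteristic are
$$N(f)=\sum_{\zeta\in\mathbb D}\operatorname{ord}_\zeta(T\circ f)\log\frac1{|\zeta|^2}=\int\log|T\circ f|^2ds-\log|T(f(0))|^2,$$
$$A(f)=\int\varphi\circ f\,ds-\varphi(f(0))\ge0 .$$
Define the *disc density*
$$\Delta(W)=\liminf_{R\to\infty}\ \inf_{z\notin W}\ \sup\Big\{\frac{N(f)}{A(f)+R}: f(0)=z,\ f(\overline{\mathbb D})\subset B(z,R)\Big\}.$$

**Theorem 2.** *A divisor $W$ in $\mathbb C^n$ is sampling if and only if $\Delta(W)>1$.*

**Theorem 3.** *Let $n\ge2$ and $\varphi=|z|^2$.*

*(a) For every $t>1$ there is a smooth uniformly flat hypersurface with $D^+=D^-=t$ that is both interpolating and sampling.*

*(b) There is a smooth uniformly flat sampling hypersurface with $D^-<1$.*

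*(c) There is an interpolating union of lines in $\mathbb C^2$ that ceases to be interpolating when one line is deleted.*

Parts (a) and (b) answer both halves of the question in [OSV] negatively. We treat only $L^2$ norms. We do not classify the divisors for which $\mathcal R$ is an isomorphism. Part (c) shows that no density insensitive to a single line, including $D^\pm$ and $D_*$, can characterize all interpolating divisors.

Luecking's norm also drives the necessity proofs. The expression $[u]^2$ is the quadratic form of an operator with finite propagation, and closed range of $\mathcal R$ gives this operator a spectral gap.

## 2. Preliminaries

Let $\langle u\rangle_r(z)$ be the mean of $u$ over $B(z,r)$, and put $\lambda_r=\langle\log|T|^2\rangle_r$. This function is continuous and plurisubharmonic (psh), and $|T|^2\le e^{\lambda_r}$. Fix a smooth partition of unity $(\chi_a)_{a\in\Gamma}$ with $\operatorname{supp}\chi_a\subset B(a,\frac34)$ and uniformly bounded gradients. Constants never depend on the centres of the balls involved.

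We use the following known results.

**(T1) Normalization** ([Li, Lemma 6], [PV1, Lemma 1.1], rescaled). If $u$ is continuous and $-KI\le\mathcal Lu\le KI$ on $B(z,2R)$, then $|u-2\operatorname{Re}h|\le C_nKR^2$ on $B(z,R)$ for some holomorphic $h$. Consequently, for holomorphic $g$,
$$|g|_\varphi(z)\le C_\rho\|g\|_{B(z,\rho)}.\tag{1}$$
Also, if $\mathcal Lu$ is bounded, convolution with a compactly supported radial probability density changes $u$ by a bounded function.

**(T2) Hörmander** [H, §4.4]. If $\mathcal L\psi\ge\varepsilon I$, every $\bar\partial$-closed $(0,1)$-form $\alpha\in L^2(e^{-\psi})$ equals $\bar\partial u$ for some $u$ with $\int|u|^2e^{-\psi}\le C_\varepsilon\int|\alpha|^2e^{-\psi}$.

**(T3) Ohsawa–Takegoshi** [OT]. Let $\Omega$ be a ball or $\mathbb C^n$, and let $u$ be psh on $\Omega$. Let $h\in\mathcal O(\Omega)$ satisfy $dh\ne0$ on $Z=\{h=0\}$. Every $f\in\mathcal O(Z)$ has a holomorphic extension $F$ with
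$$\int_\Omega\frac{|F|^2e^{-u}}{(1+|h|^2)^2}\le C_n\int_Z\frac{|f|^2e^{-u}}{|dh|^2}.$$
Suppose $u(a)>-\infty$. Iterating along coordinate hyperplanes gives $g\in\mathcal O(\Omega)$ with
$$|g(a)|^2=e^{u(a)},\qquad\int_\Omega\frac{|g|^2e^{-u}}{(1+|z-a|^2)^{2n}}\le C_n.\tag{2}$$

**(T4) Poletsky** [Po]. Let $\Psi$ be continuous on a ball $\Omega$. The infimum of $\int\Psi\circ f\,ds$ over analytic discs in $\Omega$ with $f(0)=z$ is, as a function of $z$, the largest psh minorant of $\Psi$.

**(T5) Lovász local lemma** [AS, Ch. 5]. Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but $d$ of the others. If $ep(d+1)\le1$, then with positive probability none occurs.

**Lemma 4.** *The space $X$ is complete. If $W$ is reduced and has bounded density, then $\int_W|F|^2e^{-\varphi}\le C[F]^2$ for entire $F$. If $W$ is smooth and uniformly flat, the reverse inequality also holds.*

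*Proof.* The map $F\mapsto(F+N_a)_a$ embeds $X$ isometrically in the Hilbert sum of the spaces $(\mathcal O\cap L^2)(B_a)/N_a$. Its image lies in the closed subspace of families $(f_a+N_a)$ with $f_a-f_b\in\mathcal I(B_a\cap B_b)$. Every such family comes from an entire function, by solving the additive Cousin problem for $(f_a-f_b)/T$. So $X$ is complete.

Let $f_a\in F+N_a$ have minimal norm. By (1), $|F|_\varphi=|f_a|_\varphi\le Cd_a(F)$ on $W\cap B(a,\frac12)$. This gives the first inequality.

If $W$ is uniformly flat, it has bounded density [OSV], and $|dT|^2e^{-\lambda_1}\ge c$ on $W$ [PV1, Lemma 4.11]. Apply (T1) to $\lambda_1$. On $B_a$ we obtain a defining function $Te^{-h}$ that is bounded and whose differential is bounded below on $W$. Then (T3) gives $d_a(F)^2\le C\int_{W\cap B_a}|F|^2e^{-\varphi}$. ∎

Holomorphic functions on $W$ extend to entire functions by Cartan's Theorem B. So for uniformly flat $W$, the space $X$ is the data space of [OSV].

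**Lemma 5.** *Let $\mathcal L\nu$ be bounded and let $q$ be a bounded measurable function. If $\mathcal L\lambda_1\le\mathcal L(\nu+q)$, then for $r\ge3$ and $|v|=1$,*
$$\int_{B(z,r)}\mathcal L\log|T|^2(v)\le\int_{B(z,r)}\mathcal L\nu(v)+Cr^{2n-1}.$$
*If $\mathcal L\lambda_1\ge\mathcal L(\nu+q)$, the reverse inequality holds with $-C$ in place of $C$.*

*Proof.* Take a cutoff $0\le\eta\le1$, equal to $1$ on $B(z,r+1)$ and supported in $B(z,r+2)$, with second derivatives bounded independently of $r$. Since $\langle\eta\rangle_1\ge\mathbf 1_{B(z,r)}$, the left side is at most
$$\int\eta\,\mathcal L\lambda_1(v)\le\int\eta\,\mathcal L\nu(v)+\int q\,\mathcal L\eta(v).$$
The errors come from a shell of volume $O(r^{2n-1})$. For the reverse inequality, take $\eta=1$ on $B(z,r-2)$ with support in $B(z,r-1)$. ∎

**Lemma 6.** *If $W$ has bounded density and $g\in\mathcal O(B(z,\rho))$, then*
$$|g(z)|^2e^{\lambda_r(z)-\varphi(z)}\le C_{r,\rho}\|Tg\|^2_{B(z,\rho)}.$$

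*Proof.* The Hessian $\mathcal L\lambda_\rho$ is bounded, so $\lambda_r\le\langle\lambda_\rho\rangle_r\le\lambda_\rho+C$ by (T1). The sub-mean value inequality gives
$$\log|g(z)|^2+\lambda_\rho(z)-\langle\varphi\rangle_\rho(z)\le\big\langle\log|Tg|_\varphi^2\big\rangle_\rho(z).$$
Now use Jensen's inequality and $\langle\varphi\rangle_\rho\le\varphi+C$. ∎

## 3. Two sufficient conditions

Part (i) below uses the Cousin argument of [BO, OSV, Lu]. Part (ii) is an analogue of the vanishing of $H^1$ for negative line bundles on compact manifolds of dimension at least two.

**Proposition 7.** *(i) If $D^+<1$, then $W$ is interpolating and $J\neq0$.*

*(ii) If $n\ge2$, $D^+<\infty$ and $D_*>1$, then $\mathcal R$ is an isomorphism.*

*Proof.* Fix a large $r$ and let $\psi$ be a radial mollification of $\langle\varphi\rangle_r-\lambda_r$. By (T1), $\psi-(\varphi-\lambda_r)$ is bounded. In particular,
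$$|T|^2e^{-\varphi}\le Ce^{-\psi}.\tag{3}$$
For some $\varepsilon>0$ we have $\mathcal L\psi\ge\varepsilon I$ in case (i), and $\mathcal L\psi\le-\varepsilon I$ in case (ii).

In both cases $\bar\partial u=\alpha$ is solvable in $L^2(e^{-\psi})$ for closed $(0,1)$-forms $\alpha\in L^2(e^{-\psi})$. In case (i) this is (T2). In case (ii), use the standard identities [H, §4.2] for test forms and test functions:
$$\|\bar\partial\alpha\|_\psi^2+\|\bar\partial^*\alpha\|_\psi^2=\sum_{j,k}\|\bar\partial_j\alpha_k\|_\psi^2+\int\sum_{j,k}\psi_{j\bar k}\alpha_j\bar\alpha_k\,e^{-\psi},$$
$$\|\bar\partial_jf\|_\psi^2=\|\partial_jf-\psi_jf\|_\psi^2-\int\psi_{j\bar j}|f|^2e^{-\psi}.$$
Since $\mathcal L\psi-(\operatorname{tr}\mathcal L\psi)I\ge(n-1)\varepsilon I$, they give
$$\|\bar\partial\alpha\|_\psi^2+\|\bar\partial^*\alpha\|_\psi^2\ge(n-1)\varepsilon\|\alpha\|_\psi^2.$$
Test forms are dense in the graph norm on $\mathbb C^n$, so the usual duality argument [H, §4.1] yields solvability.

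Now let $F$ be entire with $[F]<\infty$. Choose $f_a=F-Tg_a$ with $\|f_a\|_{B_a}=d_a(F)$, and put $\alpha=\bar\partial\sum\chi_ag_a$. On $\operatorname{supp}\chi_b$ we have $\alpha=\sum_a(g_a-g_b)\bar\partial\chi_a$, and $T(g_a-g_b)=f_b-f_a$. Lemma 6 with $\rho=\frac14$ gives
$$|\alpha(z)|^2e^{-\psi(z)}\le C\sum_{a:\,z\in B_a}d_a(F)^2 .$$
So we can solve $\bar\partial u=\alpha$ with $u\in L^2(e^{-\psi})$. The function
$$\sum\chi_af_a+Tu=F+T\Big(u-\sum\chi_ag_a\Big)$$
is entire, lies in $\mathcal F$ by (3), and has the same class in $X$ as $F$. Thus $\mathcal R$ is onto.

In case (i), apply (2) to $\psi-\varepsilon|z|^2$. This gives a nonzero entire $g\in L^2(e^{-\psi})$, and $Tg\in J$ by (3).

In case (ii), let $Tg\in J$. By Lemma 6, $\log|g|^2-\psi$ is bounded above. The psh function $\log|g|^2-\psi-\varepsilon|z|^2$ therefore tends to $-\infty$ at infinity, so $g=0$. ∎

## 4. Proof of Theorem 1

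Proposition 7(i) gives (a)⇒(b), and (b)⇒(c) is trivial. For the remaining implication, let $P$ be the orthogonal projection of $L^2$ onto $J$.

The next lemma says that local elements of the ideal are exponentially close to global ones. Its last step is the polynomial approximation argument familiar from band matrices [DMS].

**Lemma 8.** *Suppose $\mathcal R$ has closed range. There are $C,\gamma>0$ such that, whenever $R\ge1$, $u\in L^2$ and $u|_{B(z,R)}\in\mathcal I(B(z,R))$,*
$$|u-Pu|_\varphi(z)\le Ce^{-\gamma R}\|u\|.$$

*Proof.* We first show that
$$\|u-Pu\|\le C[u]\qquad\text{for all }u\in L^2.\tag{4}$$
Let $g_a\in N_a$ be nearest to $u$, and put $v=\sum\chi_ag_a$. Then $v-u=\sum\chi_a(g_a-u)$ and $\bar\partial v=\sum(g_a-u)\bar\partial\chi_a$. Both have norm at most $C[u]$.

By (T2) there is $F\in\mathcal F$ with $\|u-F\|\le C[u]$, and hence $[F]\le C[u]$. The open mapping theorem gives $\operatorname{dist}(F,J)\le C[F]$. This proves (4).

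Let $Q_a$ be the orthogonal projection of $L^2$ onto $L^2(B_a)\ominus N_a$, with functions extended by zero. Put $H=\sum Q_a$. Then $(Hu,u)=[u]^2$, so $0\le H\le\kappa$, where $\kappa$ is the overlap number of the balls $B_a$.

The operator $H$ vanishes on $J$, and it is bounded below on $J^\perp$ by (4). Hence $U=1-H/\kappa$ satisfies
$$\|U^k-P\|\le\theta^k\qquad\text{for some }\theta\in(0,1).$$

Now let $u$ be as in the statement. Suppose $U^ku=u$ on $B(z,r)$, where $2<r\le R$. Every $B_a$ meeting $B(z,r-2)$ lies in $B(z,r)$, so $Q_aU^ku=0$ for such $a$. Thus $U^{k+1}u=u$ on $B(z,r-2)$.

By induction, $U^ku=u$ on $B(z,1)$ for $k=\lfloor(R-1)/2\rfloor$. Therefore $\|u-Pu\|_{B(z,1)}\le\theta^k\|u\|$, and (1) finishes the proof. ∎

Assume (c). Let $K_z\in J$ represent the functional $G\mapsto G(z)e^{-\varphi(z)/2}$ on $J$, and put $\beta(z)=\|K_z\|$. Then $|K_z|_\varphi(z)=\beta(z)^2$. Applying Lemma 8 to $g\mathbf 1_{B(z,R)}$ gives
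$$|g|_\varphi(z)\le\big(\beta(z)+Ce^{-\gamma R}\big)\|g\|_{B(z,R)}\qquad\text{for }g\in\mathcal I(B(z,R)).\tag{5}$$
By (1), $K_z=Pk_z$ for some $k_z$ that vanishes outside $B(z,1)$ and has $\|k_z\|\le C$. For $|w-z|\ge2$, apply Lemma 8 to $k_z$ on $B(w,|w-z|-1)$, where it vanishes. For other $w$, use (1). We obtain
$$|K_z|_\varphi(w)\le C_0e^{-\gamma|w-z|}.\tag{6}$$

**Step 1: points where $\beta$ is large.** Let $V_L=\operatorname{vol}B(0,L)$. Choose $L\ge1$ with $Ce^{1-\gamma L}V_L^{1/2}\le\frac12$, where $C$ is the constant in (5). Put
$$\delta=L^{-2},\qquad b=(2eV_L^{1/2})^{-1},\qquad S=\{z:\beta(z)\ge b\}.$$
Let $G\in J\setminus\{0\}$ and let $\ell$ be a real affine function. The function
$$\Phi(w)=|G|_\varphi(w)\,e^{\ell(w)-\delta|w|^2}$$
is continuous and tends to zero at infinity. *We claim that every maximum point $z$ of $\Phi$ lies in $S$.*

Write $\ell(w)-\delta|w|^2=\operatorname{Re}h(w)-\delta|w-z|^2$ with $h$ complex affine, and put $g=Ge^h$. On $B(z,L)$ we have
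$$|g|_\varphi(w)=\Phi(w)e^{\delta|w-z|^2}\le e\,|g|_\varphi(z).$$
So (5) gives $1\le eV_L^{1/2}\beta(z)+\frac12$, which proves the claim. Since $J\ne0$, the set $S$ is nonempty.

**Step 2: a lower bound.** For $z\in S$ put $v_z=\log|K_z|_\varphi^2$. Then $v_z\le C$, $v_z(z)\ge4\log b$, and $v_z+M|\cdot-z|^2$ is psh. The mean of $v_z$ over $B(z,r+1)$ is therefore at least $4\log b-M(r+1)^2$. Together with the upper bound, this gives
$$\langle v_z\rangle_1(w)\ge-C_r\qquad\text{for }z\in S,\ |w-z|\le r.\tag{7}$$

**Step 3: $S$ is relatively dense.** Let $z\in S$ and let $\xi$ be a unit vector. By (7) there is $w_0\in B(z+3\xi,1)$ with $|K_z|_\varphi(w_0)\ge c_0$, where $c_0>0$ is independent of $z$ and $\xi$. Fix $t>0$ with $c_0e^{t-16\delta}\ge C_0$, and let $z'$ maximize
$$|K_z|_\varphi(w)\exp\big(t\operatorname{Re}(w-z,\xi)-\delta|w-z|^2\big).$$
By Step 1, $z'\in S$. The value at $w_0$ is at least $c_0e^{2t-16\delta}\ge C_0e^t$. By (6),
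$$t\operatorname{Re}(z'-z,\xi)-\delta|z'-z|^2\ge t.$$
Hence $\operatorname{Re}(z'-z,\xi)\ge1$ and $|z'-z|\le R_0:=t/\delta$.

Suppose $p\in\mathbb C^n$ and $d=|p-z|>R_0^2$. Taking $\xi=(p-z)/d$ gives
$$|p-z'|^2\le d^2-2d+R_0^2<d^2-R_0^2 .$$
Iterating, we find that every $p$ lies within distance $R_0^2$ of a point of $S$.

**Step 4: gluing.** Put $\psi=\langle\varphi\rangle_1-\lambda_1$. For each $p$, choose $z\in S$ with $|z-p|\le R_0^2$ and let $u_p=\langle\log|K_z/T|^2\rangle_1$. This function is psh, and $u_p-\psi=\langle v_z\rangle_1$. By (6) and (7), for some $C_1>0$,
$$u_p(p)\ge\psi(p)-C_1,\qquad u_p(w)\le\psi(w)+C_1-\gamma|w-p|.$$
We glue these functions by maxima, as in Richberg's patching argument. Let $\rho=(2C_1+2)/\gamma$ and $\varepsilon=(2\rho)^{-2}$. Define
$$u(w)=\sup_{|p-w|<2\rho}\big(u_p(w)+\varepsilon|w-p|^2\big).$$
Then $\psi-C_1\le u\le\psi+C_1+1$. Terms with $|p-w|\ge\rho$ are at most $\psi(w)-C_1-1$, so they do not affect the supremum.

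On any ball $B(w_0,\rho/2)$, the supremum may therefore be taken over the fixed set $p\in B(w_0,3\rho/2)$. It follows that the upper semicontinuous regularization $u^*$ satisfies $\mathcal Lu^*\ge\varepsilon I$. Since $\psi$ is continuous, $u^*-\psi$ is bounded.

Thus $\lambda_1=\varphi-u^*+q$ with $q$ bounded, and
$$\mathcal L\lambda_1\le\mathcal L(\varphi-\varepsilon|z|^2+q).$$
Lemma 5 gives $D^+\le1-\varepsilon/M<1$. ∎

## 5. Proof of Theorem 2

We prove that sampling and $\Delta>1$ are both equivalent to the following condition.

> **(∗)** For all sufficiently large $R$, all $z$, and all $g\in\mathcal I(B(z,R+1))$,
> $$|g|_\varphi^2(z)\le e^{-R}\sup_{B(z,R)}|g|^2_\varphi .$$

### Sampling implies $\Delta>1$

Lemma 8 applies with $P=0$. So there is $L\ge1$ such that
$$|g|_\varphi^2(w)\le e^{-3}\sup_{B(w,L)}|g|_\varphi^2\qquad\text{for }g\in\mathcal I(B(w,L)).\tag{8}$$
Choose $\sigma>0$ with $C_n\sigma(M+1)L^2\le1$, and put $\tilde\varphi=(1+\sigma)\varphi$. Fix $z\notin W$ and $R>L+1$. For nonzero $g\in\mathcal I(B(z,R))$, let
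$$\Phi=|g|^2e^{-\tilde\varphi-\sigma|\cdot-z|^2}.$$
On each ball $B(w,L)\subset B(z,R)$, (T1) gives $h$ with $\big|\sigma\varphi+\sigma|\cdot-z|^2-2\operatorname{Re}h\big|\le1$. Applying (8) to $ge^{-h}$ yields $\Phi(w)\le e^{-1}\sup_{B(w,L)}\Phi$.

So the maximum of $\Phi$ on $\overline B(z,R-1)$ is attained where $|w-z|\ge R-1-L$. By (1) for the weight $\tilde\varphi$,
$$|g(z)|^2e^{-\tilde\varphi(z)}\le Ce^{-\sigma(R-1-L)^2}\int_{B(z,R)}|g|^2e^{-\tilde\varphi}.\tag{9}$$

Let $\Psi=\langle\tilde\varphi\rangle_1-\lambda_1$, and let $u$ be its largest psh minorant on $B(z,R)$. It is finite because $\Psi$ is bounded there. By (2) there is a holomorphic $k$ with $|k(z)|^2=e^{u(z)}$ and $\int_{B(z,R)}|k|^2e^{-u}\le CR^{4n}$.

We have $|T|^2e^{-\tilde\varphi}\le Ce^{-\Psi}\le Ce^{-u}$. So (9) with $g=Tk$ shows that, for all $R$ beyond a threshold independent of $z$,
$$u(z)+\log|T(z)|^2-\tilde\varphi(z)\le-\sigma R^2/2 .$$

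By (T4), choose a disc $f$ in $B(z,R)$ with $f(0)=z$ and $\int\Psi\circ f\,ds\le u(z)+1$. For $y\in B(0,1)$ put $f_y(\zeta)=f(\zeta)+\zeta y$. These discs have centre $z$ and lie in $B(z,R+1)$. By Fubini's theorem, the mean over $y$ of $(1+\sigma)A(f_y)-N(f_y)$ equals
$$\int\Psi\circ f\,ds-\tilde\varphi(z)+\log|T(z)|^2\le1-\sigma R^2/2 .$$
For large $R$, some $y$ therefore satisfies $N(f_y)\ge(1+\sigma)(A(f_y)+R+1)$. Hence $\Delta\ge1+\sigma$.

### $\Delta>1$ implies (∗)

The inequality is trivial for $z\in W$. For large $R$ and any $z\notin W$, there is a disc $f$ in $B(z,R)$ with centre $z$ and $N(f)\ge A(f)+R$. Subharmonicity of $\log|g/T|^2\circ f$ gives
$$\log|g|_\varphi^2(z)\le\int\log|g|^2_\varphi\circ f\,ds+A(f)-N(f),$$
and (∗) follows.

### (∗) implies sampling

We need an approximate division lemma that holds without any density bound.

**Lemma 9.** *Given $R\ge2$ and $\varepsilon>0$, there is $C$ with the following property. For all $F\in\mathcal F$ and $z\in\mathbb C^n$, some $g\in\mathcal I(B(z,R))$ satisfies*
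$$\|F-g\|^2_{B(z,R)}\le\varepsilon\|F\|^2_{B(z,8R)}+C\sum_{|a-z|<6R}d_a(F)^2 .$$

*Proof.* Suppose not. Then there are $F_k$ and $z_k$ with $\|F_k\|_{B(z_k,8R)}=1$ such that the sums tend to zero, while the distance from $F_k$ to $\mathcal I(B(z_k,R))$ is at least $\sqrt\varepsilon$.

Translate $z_k$ to $0$, and call the translated defining function $T_k$. By (T1), after multiplying $F_k$ by a zero-free holomorphic function, we may use unweighted norms on $B(0,8R)$. A subsequence of $F_k$ converges locally uniformly to some $F$. The lower bound on the distance gives $F\not\equiv0$.

For each $x\in\overline B(0,5R)$, the ball $B(x,\frac12)$ lies in one of the translated balls $B_a$ occurring in the sum. Hence there are holomorphic multiples $g_{k,x}$ of $T_k$ converging to $F$ in $L^2(B(x,\frac12))$. Since $F\not\equiv0$, the divisors of $g_{k,x}$ have bounded mass on $B(x,\frac14)$ for large $k$. By compactness, the divisors of $T_k$ have bounded mass on $B(0,5R)$.

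The functions $\langle\log|T_k|^2\rangle_1$ thus have uniformly bounded complex Hessians on $B(0,4R)$. By (T1), after multiplying $T_k$ by a zero-free function on $B(0,2R)$, they are uniformly bounded on $\Omega=B(0,2R-1)$. A subsequence of $T_k$ then converges locally uniformly on $\Omega$ to some $T_\infty\not\equiv0$.

Around any $x\in\Omega$, choose linear coordinates and a small polydisc $D\times D'$ such that $T_\infty\neq0$ on $\partial D\times\overline{D'}$. By the maximum principle, $g_{k,x}/T_k$ converges uniformly on this polydisc. So $F/T_\infty$ is holomorphic on $\Omega$.

Now $F_k-T_k\cdot(F/T_\infty)\to0$ uniformly on $B(0,R)$. This contradicts the lower bound on the distance. ∎

Assume (∗) and let $F\in\mathcal F$. Apply Lemma 9 with radius $R+1$ and $\varepsilon=e^{-R}$. By (∗) and (1),
$$\begin{aligned}|F|^2_\varphi(z)&\le Ce^{-R}\|g\|^2_{B(z,R+1)}+C\|F-g\|^2_{B(z,1)}\\&\le Ce^{-R}\|F\|^2_{B(z,8R+8)}+C_R\sum_{|a-z|<6R+6}d_a(F)^2,\end{aligned}$$
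where $C$ does not depend on $R$. Integrating in $z$ gives
$$\|F\|^2\le CR^{2n}e^{-R}\|F\|^2+C_R[F]^2.$$
For large $R$ the first term can be absorbed, so $W$ is sampling. ∎

## 6. Proof of Theorem 3

We first construct uniformly flat hypersurfaces with prescribed distribution. This is a version on $\mathbb C^n$ of Donaldson's quantitative transversality theorem [D]. We use peak functions as he does, but globalize with the local lemma.

**Proposition 10.** *Let $\mu$ be continuous with $cI\le\mathcal L\mu\le CI$, where $c>0$. There is an entire function $T$ whose divisor is smooth, reduced and uniformly flat, and for which $\lambda_1-\mu$ is bounded.*

*Proof.* For small $\tau>0$, the function $\mu-\tau\sqrt{1+|z-a|^2}$ is psh. By (2) and (1), there are $\gamma>0$ and entire functions $g_a$, $a\in\mathbb C^n$, with
$$|g_a|_\mu(a)=1,\qquad(1+|z-a|)\,|g_a|_\mu(z)\le Ce^{-2\gamma|z-a|}.$$
Choose holomorphic $h_a$ with $|\mu-2\operatorname{Re}h_a|\le C$ on $B(a,3)$. By Cauchy's estimates, $|g_ae^{-h_a}|\ge c$ on $B(a,\rho)$ for a fixed $\rho\in(0,\frac12)$.

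Take a lattice $\Lambda$ whose $\rho$-balls cover $\mathbb C^n$. Put
$$T(z)=\sum_{b\in\Lambda}g_b(z)\Big(\xi_{b,0}+\sum_{j=1}^n\xi_{b,j}(z_j-b_j)\Big),$$
where the $\xi_{b,j}$ are independent and uniform in $\overline{\mathbb D}$.

For $a\in\Lambda$ and large $L$, let $t_a$ be $e^{-h_a}$ times the partial sum over $|b-a|\le L$. On $B(a,3)$, for every choice of coefficients,
$$|t_a|\le C,\qquad|Te^{-h_a}-t_a|\le Ce^{-\gamma L},\tag{10}$$
with $C$ independent of $L$. Put $\eta=L^{-n-1}$. Let $E_a$ be the event that $|t_a|+|dt_a|<\eta$ somewhere in $B(a,\rho)$.

Fix $x\in B(a,\rho)$ and all coefficients with $b\ne a$. The jet $(t_a(x),dt_a(x))\in\mathbb C^{n+1}$ is an affine function of $(\xi_{a,j})_j$ with determinant $(g_ae^{-h_a})(x)^{n+1}$. Its probability density is therefore uniformly bounded. An $\eta$-net in $B(a,\rho)$ and Cauchy's estimates give
$$\mathbb P(E_a)\le C\eta^{-2n}\eta^{2n+2}=CL^{-2n-2}.$$

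The event $E_a$ is independent of the family of all $E_b$ with $|a-b|>2L$. This excludes only $O(L^{2n})$ events. For large $L$, (T5) shows that any finitely many $E_a$ can be avoided simultaneously. The events are open in a compact product of discs, so all of them can be avoided.

For such coefficients and large $L$, (10) and Cauchy's estimates show that $s_a=Te^{-h_a}$ satisfies
$$|s_a|\le C\ \text{ on }B(a,3),\qquad|s_a|+|ds_a|\ge\eta/2\ \text{ on }B(a,\rho).\tag{11}$$
So $W$ is smooth and reduced.

For $x,y\in W$, the component of $y-x$ normal to $W$ at $x$ is at most $C|x-y|^2$. This follows from (11) and Taylor's formula if $|x-y|\le1$, and is trivial otherwise. In particular the second fundamental form is bounded. If $x+\nu=y+\nu'$ with $\nu,\nu'$ normal at $x,y$, then
$$|x-y|^2=\operatorname{Re}(y-x,\nu-\nu')\le C(|\nu|+|\nu'|)|x-y|^2 .$$
So normal discs of a small fixed radius are disjoint, and $W$ is uniformly flat.

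Finally, by (11) the functions $s_a(a+\cdot)$ form a normal family with no identically zero limit. Hence $\log|s_a|$ is uniformly bounded in $L^1(B(a,2))$. On $B(a,\rho)$ we have $\lambda_1=2\operatorname{Re}h_a+\langle\log|s_a|^2\rangle_1=\mu+O(1)$. ∎

### Part (a)

Apply Proposition 10 with $\mu=t\varphi$. Lemma 5 gives $D^+=D^-=D_*=t$. By Proposition 7(ii), $\mathcal R$ is an isomorphism. This argument works for every weight $\varphi$ considered in this paper. ∎

By (11) and (T1), $|dT|^2e^{-\lambda_r}\asymp1$ on this hypersurface for each $r$. So its data space coincides with the weighted one in [PV1, Theorem 4.9], and Open Problem 4.10 there also has a negative answer.

### Part (b)

We construct a weight whose Hessian has a large eigenvalue at every point, but whose averages over balls centred at $0$ do not.

Write $x=|z_1|^2$ and $y=|z_2|^2+\dots+|z_n|^2$. Put
$$Y=\tfrac{n(n-1)}2x^2-2nxy+y^2,\qquad\vartheta=Y/|z|^2,\qquad\vartheta(0)=0.$$
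The operator $\operatorname{tr}\mathcal L$ sends $x^2$, $xy$, $y^2$ to $4x$, $y+(n-1)x$, $2ny$ respectively. So $Y$ is a harmonic polynomial of degree four.

Also $Y=(y-c_+x)(y-c_-x)$, where $c_\pm=n\pm\sqrt{n(n+1)/2}$ are distinct and positive. Hence $dY\ne0$ at every zero of $Y$ other than the origin.

The function $\vartheta$ is $C^{1,1}$ with bounded Hessian, and $\vartheta(\zeta z)=|\zeta|^2\vartheta(z)$. Away from the origin,
$$\mathcal L\vartheta(z)=\vartheta,\qquad\operatorname{tr}\mathcal L\vartheta=-(n+2)\frac{\vartheta}{|z|^2},\qquad\sum_jz_j\vartheta_{j\bar k}=\vartheta_{\bar k},$$
where the first formula evaluates the Hessian at $z$ on the vector $z$.

These identities show that $\mathcal L\vartheta$ has a positive eigenvalue at every $z\neq0$. Where $\vartheta>0$, use the first. Where $\vartheta<0$, use the second. Where $\vartheta=0$, the Hessian has trace zero and is nonzero by the third. By homogeneity and compactness, the largest eigenvalue is at least some $c_1\in(0,1]$.

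For a radial test function $\eta$, the derivative $\eta_{j\bar k}$ agrees on each sphere about $0$ with a polynomial of degree at most two. It is therefore orthogonal to $Y$ on that sphere. Thus $\int\eta\,\vartheta_{j\bar k}=0$, and by approximation
$$\int_{B(0,r)}\mathcal L\vartheta=0\qquad\text{for all }r.\tag{12}$$

Choose $s>0$ with $I+s\mathcal L\vartheta\ge\frac12I$. Then choose $t<1$ and $\varepsilon>0$ with $t(1+sc_1)=1+2\varepsilon$. Apply Proposition 10 to $\mu=t(|z|^2+s\vartheta)$. By Lemma 5 and (12), $\Theta(0,r,v)\to t$ uniformly in $v$. Hence $D^-\le t<1$.

To prove that $W$ is sampling, we verify (∗). For nonzero $g\in\mathcal I(B(z,R+1))$, let
$$V(w)=\log|(g/T)(w)|^2+\big(\mu(w)-|w|^2-\varepsilon|w-z|^2\big).$$
Through every point there is a complex line on which the bracket is smooth and strictly subharmonic near that point. Away from the origin, use the eigenvector found above. At the origin, use the $z_1$-axis, on which $\vartheta=\frac{n(n-1)}2|z_1|^2$.

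So the maximum of $V$ on $\overline B(z,R-1)$ is attained at a boundary point $w$. Using $|T|^2\le Ce^\mu$ and then Lemma 6,
$$|g|^2_\varphi(z)\le Ce^{V(z)}\le Ce^{V(w)}\le Ce^{-\varepsilon(R-1)^2}\sup_{B(z,R)}|g|^2_\varphi .$$
This gives (∗). ∎

### Part (c)

Let $\mathcal F_1$ be the one-variable Fock space with weight $|z|^2$, and let $\Lambda_1=\mathbb Z+i\mathbb Z$. By [SW], $\Lambda_1$ is sampling for $\mathcal F_1$, and it remains so when a point is removed. For a separated set $\Lambda_2\subset\mathbb C$, put
$$W=(\Lambda_1\times\mathbb C)\cup(\mathbb C\times\Lambda_2).$$
*We claim that $W$ is interpolating if and only if $\Lambda_2$ is a uniqueness set for $\mathcal F_1$.*

Suppose $\Lambda_2$ is a uniqueness set. The operator $E:\mathcal F_1\to\ell^2(\Lambda_1)$ given by $Ef=(f(\alpha)e^{-|\alpha|^2/2})_\alpha$ is bounded and bounded below.

Let $F$ be entire with $[F]<\infty$. By Lemma 4, $u(w)=(F(\alpha,w)e^{-|\alpha|^2/2})_{\alpha\in\Lambda_1}$ is an $\ell^2$-valued Fock function, and $F(\cdot,w)\in\mathcal F_1$ for $w\in\Lambda_2$.

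If $c\perp\operatorname{ran}E$, the function $(u(w),c)$ lies in $\mathcal F_1$ and vanishes on $\Lambda_2$, so it is zero. Thus $u$ takes values in $\operatorname{ran}E$. The formula $G(\cdot,w)=E^{-1}u(w)$ defines $G\in\mathcal F$ with $G=F$ on $W$.

Conversely, suppose a nonzero $g\in\mathcal F_1$ vanishes on $\Lambda_2$. Let $T_1$ have simple zeros exactly on $\Lambda_1$, and put $F(z,w)=g(w)T_1(z)/z$. Then $d_a(F)=0$ unless $B_a$ meets $\{z=0\}$, so $[F]<\infty$.

If $G\in\mathcal F$ agreed with $F$ on $W$, choose $w$ with $g(w)\ne0$. Then $G(\cdot,w)\in\mathcal F_1$ would vanish on $\Lambda_1\setminus\{0\}$ but not at $0$. This is impossible, and the claim follows.

The lattice $\sqrt\pi(\mathbb Z+i\mathbb Z)$ is a uniqueness set for $\mathcal F_1$ after one point is removed, but not after two are removed [Pe]. These two choices of $\Lambda_2$ prove (c). ∎
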